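# Exact critical behavior of the non-Hermitian Anderson transition on the Bethe lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence that non-Hermitian disorder alters the universality class of the Anderson transition has come from numerical fits and symmetry arguments. We prove that it does so on the Bethe lattice, for every branching number $K\ge2$, with box disorder at the band center. With real potentials, the inverse participation ratios stay of order one while the localization length $\xi$ diverges. With complex potentials they vanish continuously, as $P_q\asymp\xi^{-q/2}$, and the critical states are not normalizable. The Petermann factor diverges as $\xi$, and the fraction of a state within distance $r\xi$ converges to the universal function $\operatorname{erf}\sqrt r$. Arbitrarily weak random non-reciprocity makes the transition discontinuous again.

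*Introduction*— Anderson transitions (ATs) are sorted into universality classes by their critical exponents (CEs) and scaling functions [1]. Non-Hermitian (NH) systems have their own localization phenomena [2] and symmetry classes [3]. For a complex random potential in three dimensions (3D), a first study found a CE compatible with the Hermitian one [4]. Luo, Ohtsuki and Shindou then obtained $\nu=0.99\pm0.05$ in class AI$^\dagger$ and $\nu=1.09\pm0.05$ in class A, and concluded that these ATs lie outside the Wigner–Dyson classes [5]. Transfer matrices later refined the values to $1.19\pm0.01$ and $1.00\pm0.04$ [6], and a correspondence with Hermitian classes having chiral symmetry was proposed [7].

Can this change of class be established exactly? The standard solvable setting is the Bethe lattice [8], which represents infinite dimension. Its Hermitian AT is well understood [9–11], and is marked by a jump of the inverse participation ratio (IPR). For NH disorder on such geometries, recent numerical works disagree. Wang *et al.* find $\nu\simeq1$ on hyperbolic lattices, note that the same value is reported for Hermitian models and for the NH Bethe lattice, and suggest that Hermiticity does not affect the class [12]. Karan and Ghosh find exponents that differ from the Hermitian ones [13].

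In this paper we settle the question on the Bethe lattice, for the Hamiltonians of Ref. [5]. We prove that the AT exists and obtain exact CEs and a scaling function (Table I). No scaling hypothesis or large-$K$ limit is used. The Hermitian behavior is known [9,10], and we derive it alongside so that both sides of the comparison are proved. Our results cover the localized side and the critical point. They do not determine the 3D exponents.

**Table I.** Orders of magnitude on approaching the AT, for any $K\ge2$.

| | Real potential | Complex potential | Complex potential, non-reciprocal hopping |
|---|---|---|---|
| Squared norm $S$ | $1$ | $\xi^{1/2}$ | $1$ |
| IPR $P_q$, $q>1$ | $1$ | $\xi^{-q/2}$ | $1$ |
| Radius of a state | $1$ | $\xi$ | not studied |
| Petermann factor | $1$ | $\xi$ | not studied |
| Critical state normalizable | yes | no | yes |

*Model and cavity method*— On the infinite tree with $K+1$ neighbors per site, consider
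$$
\mathcal H=\sum_x\varepsilon_xc_x^\dagger c_x+\sum_{\langle x,y\rangle}e^{2\pi i\theta_{x,y}}c_x^\dagger c_y,\qquad \theta_{x,y}=-\theta_{y,x}. \tag{1}
$$
The $\varepsilon_x$ are independent and uniform in the box $B=[-W/2,W/2]^D$, with density $\rho$. They are real for $D=1$ and complex for $D=2$. A gauge transformation removes the phases on a tree. We therefore set $\theta_{x,y}=0$, and the results hold for the Anderson and U(1) models alike.

Fix a root $o$ and write $|y|$ for the distance from it. A *state* is a solution of $(\mathcal H\psi)(x)=0$ for all $x\ne o$, with $\psi(o)=1$. It is an eigenvector with $E=0$ when $\varepsilon_o$ equals $\varepsilon^*=-\sum_{|y|=1}\psi(y)$.

The *eigenstate ensemble* is the disorder distribution conditioned on $\varepsilon^*\in B$. It samples eigenvectors at $E=0$ with weight $|\Pi(o,o)|^D$, where $\Pi$ is the spectral projector (Sec. S8). For $D=1$ this is the ensemble used in Ref. [10]. Our observables are
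$$
S=\sum_y|\psi(y)|^2,\qquad P_q=S^{-q}\sum_y|\psi(y)|^{2q},\qquad O=\frac{S^2}{|\sum_y\psi(y)^2|^2}.
$$
For a random quantity, $A\asymp a$ means that $A/a$ and $a/A$ are tight, that is, bounded in probability.

States are built from the cavity recursion [8]
$$
g_x=\frac1{\varepsilon_x-\sum_ig_i},\qquad \psi(x)=-g_x\psi(p), \tag{2}
$$
where $p$ is the parent of $x$ and $i$ runs over its $K$ children.

*Exact result and critical exponents*— The following theorems hold for every $K\ge2$, in the eigenstate ensemble. They are proved in the supplemental materials.

**Theorem 1.** For each of $D=1,2$ there is $W_c\in(0,\infty)$ with these properties. For every $W>W_c$ there is almost surely exactly one normalizable state. The mean of $\sum_{|y|=n}|\psi(y)|^D$ lies between constant multiples of $e^{-n/\xi}$. The length $\xi(W)$ is finite and continuous, and it diverges as $W\downarrow W_c$.

**Theorem 2.** Let $q>1$ and $W\downarrow W_c$.

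(a) For complex potentials,
$$
S\asymp\xi^{1/2},\qquad P_q\asymp\xi^{-q/2}.
$$
At $W_c$ there is almost surely no normalizable state. The state built from a critical solution of Eq. (2) satisfies $\sum_{|y|\le n}|\psi(y)|^2\asymp\sqrt n$.

(b) For real potentials, $S\asymp1$ and $P_q\asymp1$. A normalizable state exists almost surely at $W_c$.

The mechanism is as follows. Along a path, the moment of $|\psi|^{2s}$ changes by a factor $\Lambda(s)$ per step, and
$$
\Lambda(s)=\Lambda(D-s),\qquad e^{-1/\xi}=K\Lambda(D/2). \tag{3}
$$
For $D=1$ this is the symmetry found in Ref. [8]. The shift for $D=2$ reflects the fact that a complex resonance needs two conditions, as in the resonance counting of Refs. [4,14].

Let $\bar s<D/2$ solve $K\Lambda(\bar s)=1$. An exact moment identity, Eq. (S7), leads to
$$
S\asymp(1-\bar s)^{-1}. \tag{4}
$$
Near the AT, $D/2-\bar s$ is of order $\xi^{-1/2}$. So Eq. (4) stays finite for $D=1$ and diverges for $D=2$.

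The square root is analogous to the Seneta–Heyde scaling of branching random walks proved by Aïdékon and Shi [15]. Their theorem does not apply here, because the $g_x$ in different generations are dependent, $|g_x|^2$ has infinite mean, and estimates uniform in $W$ are needed.

*Radial profile*— The two ATs also differ in the length scale that contains the weight of a state.

**Theorem 3.** For complex potentials and every $r>0$,
$$
\frac1S\sum_{|y|\le r\xi}|\psi(y)|^2\longrightarrow\operatorname{erf}\sqrt r
$$
in probability as $W\downarrow W_c$. For real potentials, the fraction of $S$ outside radius $n$ tends to zero in probability as $n\to\infty$ and $W\downarrow W_c$, at any relative rate.

Thus $\xi$ describes only the far tails of a Hermitian state, whereas it is the radius of an NH state. The scaling function depends on neither $K$ nor the sample.

*Petermann factor*— The quantity $O$ is the diagonal overlap of left and right eigenvectors [16]. It equals one in a Hermitian system.

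**Theorem 4.** For complex potentials, $O\asymp\xi$ as $W\downarrow W_c$.

The sampling weight of a state, summed over all roots, is therefore $\sum_x|\Pi(x,x)|^2=OP_2\asymp1$. The contrast in Theorem 2 is also visible without this weight. The unweighted density of eigenstates that carry at least a fixed small fraction of their norm on the root tends to zero for $D=2$, and stays positive for $D=1$ (Sec. S8).

*Non-reciprocal hopping*— Phases alone cannot break reciprocity on a tree. To represent class A, we take $D=2$ and hoppings $\mathcal H_{x,p}=e^{\gamma_x}$, $\mathcal H_{p,x}=e^{-\gamma_x}$. Here $\gamma_x=\pm\gamma$ with independent fair signs, and $\gamma>0$. As in Ref. [2], a right state is obtained by multiplying $\psi(y)$ by $\prod e^{\gamma_x}$ along the path from $o$ to $y$. For $W>W_c$, put
$$
\kappa_\gamma(W)=\min_{0\le s\le1}K\Lambda(s)\cosh(2s\gamma).
$$

**Theorem 5.** The function $\kappa_\gamma$ is continuous, below one for large $W$, and above one near $W_c$. Where $\kappa_\gamma\le1$, the right state has $S\asymp1$ and $P_q\asymp1$, uniformly for bounded $W$. Where $\kappa_\gamma>1$, it has $S=\infty$ almost surely.

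Ref. [5] asked whether classes AI$^\dagger$ and A share their critical behavior. For these representatives on the Bethe lattice they do not, however small $\gamma$ is.

*Summary*— On the Bethe lattice, complex disorder replaces the jump of the IPR by a continuous transition with exact exponents. This proves, in infinite dimension, the change of universality class inferred numerically in 3D [5].

Our exponents are expressed through $\xi$. We have not proved that $1/\xi$ vanishes linearly in $W-W_c$. If it does, then $\nu=1$ in both models although their classes differ, so agreement in $\nu$ does not identify the class. The exponent $1$ in $P_2^{-1}\asymp\xi$ lies between the finite-size estimates $0.7$–$0.85$ [13] and $1.1$–$1.3$ [12] for hyperbolic lattices. Lattices with loops and the metallic side remain open.

## Supplemental materials

Throughout, $\langle a\rangle=(1+|a|^2)^{1/2}$, and $du$ is Lebesgue measure on $\mathbb R$ or $\mathbb C$. The disorder $W$ ranges over a compact interval $[W_1,W_2]\subset(0,\infty)$. Constants $c,C$ and tightness statements are uniform over this range. The symbols $\Pr$ and $\mathbb E$ refer to the unconditioned distribution.

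### S1. Cavity fields

A *solution* is a pair $(W,\mu)$ such that Eq. (2) maps independent $g_i$ of law $\mu$ to a $g_x$ of law $\mu$. Kolmogorov's extension theorem then gives a field $(\varepsilon_x,g_x)_{x\ne o}$ satisfying Eq. (2). In this field, $\varepsilon_x$ and the subtrees of the children of $x$ are independent.

The laws obeying $\mu(|g|>r)\le\pi(W_1r)^{-D}$ for all $r>0$ form a weakly compact convex set $\mathcal M$. Equation (2) maps every law into $\mathcal M$, continuously in $(W,\mu)$. Hence the set of solutions is compact.

We use Browder's theorem [17]. Let $I$ be a compact interval and $\mathcal M$ a nonempty compact convex subset of a locally convex space. For continuous $F:I\times\mathcal M\to\mathcal M$, the set $\{(W,\mu):F(W,\mu)=\mu\}$ contains a connected subset that projects onto $I$.

**Lemma 1.** For $1\le j\le K+1$, the density $f_j(v)=\mathbb E\rho(v+g_1+\dots+g_j)$ is positive, jointly continuous in $(W,\mu,v)$, and at most $C\langle v\rangle^{-2D}$.

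*Proof.* The density of $1/g$ is at most $W^{-D}$, so that of $g$ is at most $W^{-D}|g|^{-2D}$. Continuity follows because $v+\sum g_i$ avoids $\partial B$ almost surely.

If $|v|\ge2W$ and $v+\sum g_i\in B$, then some $|g_i|\ge|v|/2j$. Integrating over that $g_i$ first gives the upper bound.

Let $A$ be the support of $1/g$. If $0\ne u\in A$, then $e-K/u\in A$ for every $e\in B$. Apply this first with $e=0$ and then to $-K/u$, to get $u+e\in A$. Since $A$ is closed and has no isolated points, $A+B\subset A$. So $\mu$ has full support and $f_j>0$. ∎

Since $\varepsilon^*=\sum_{|y|=1}g_y$, we have $\Pr(\varepsilon^*\in B)=W^Df_{K+1}(0)\ge c$. Tightness and convergence in probability therefore carry over to the eigenstate ensemble.

### S2. Transfer operator and duality

Put $f=f_{K-1}$ and, for $0\le s\le D$,
$$
(T_s\varphi)(a)=\int f(u+a)\frac{\langle a\rangle^{2s}}{\langle u\rangle^{2s}}\varphi(1/u)\,du .
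$$

**Lemma 2.** There are $\Lambda(s)>0$ and $\varphi_s(a)$, jointly continuous in all variables including $(W,\mu)$, with $T_s\varphi_s=\Lambda(s)\varphi_s$ and $c\le\varphi_s\le C$. The function $\ln\Lambda$ is convex, analytic on $(0,D)$, zero at $s=0$, and symmetric under $s\to D-s$. Moreover,
$$
\ln\Lambda(D/2-\theta)=\ln\Lambda(D/2)+\tfrac12\sigma^2\theta^2+O(\theta^3),\qquad c\le\sigma\le C. \tag{S1}
$$

*Proof.* Splitting the integral at $|u|=|a|/2$ gives
$$
\int\langle u+a\rangle^{-2D}\langle u\rangle^{-t}du\le C\langle a\rangle^{-t},\qquad0\le t\le2D. \tag{S2}
$$
Thus $T_s1\le C$. Also $(T_s^2\varphi)(a)=\int k_s(a,u)\varphi(1/u)\,du$, where
$$
k_s(a,u)=\frac{\langle a\rangle^{2s}}{\langle u\rangle^{2s}}\int f(w+a)f(u+1/w)|w|^{-2s}dw .
$$
On $|w|\ge1$, use $f(u+1/w)\le C\langle u\rangle^{-2D}$ and Eq. (S2). On $|w|\le1$, use $f(w+a)\le C\langle a\rangle^{-2D}$, substitute $w\to1/w$, and use Eq. (S2) again. For a lower bound, keep only $\{|w|\ge1,\ |w+a|\le3\}$. The result is
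$$
0<c(u)\le k_s(a,u)\le C\langle u\rangle^{-2D}. \tag{S3}
$$

The measure $\langle u\rangle^{-2D}du$ is finite and invariant under inversion. On its $L^2$ space, $T_s^2$ is a Hilbert–Schmidt operator with a strictly positive kernel. By Jentzsch's theorem [18], its spectral radius $\Lambda(s)^2$ is a simple eigenvalue with a positive eigenfunction $\varphi_s$, and all other eigenvalues have smaller modulus.

Normalize $\varphi_s$ to have integral one. Equation (S3) then gives $c\le\varphi_s\le C$, and simplicity gives $T_s\varphi_s=\Lambda\varphi_s$. By dominated convergence, the kernel is continuous in all variables and analytic for $0<\operatorname{Re}s<D$. The same holds for the operator in Hilbert–Schmidt norm. Perturbation theory of a simple eigenvalue [18] gives the stated regularity, uniformly by compactness. Finally, $T_01=1$.

For even $n\ge4$, with cyclic indices,
$$
Z_n(s)=\operatorname{tr}T_s^n=\int\prod_{j=1}^nf(u_{j+1}+1/u_j)\,|u_j|^{-2s}du_j .
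$$
The substitution $u_j\to1/u_{-j}$ gives $Z_n(s)=Z_n(D-s)$. Hölder's inequality shows that $\ln Z_n$ is convex. Both properties pass to $\ln\Lambda=\lim n^{-1}\ln Z_n$. By the spectral gap, this limit is uniform in a complex neighborhood of $D/2$, so second derivatives also converge.

Under the normalized integrand, $(\ln Z_n)''=4\operatorname{Var}\sum_j\ln|u_j|$. Given the odd variables, the even ones are independent. Hence
$$
n^{-1}(\ln Z_n)''\ge2\,\mathbb E\operatorname{Var}\big(\ln|u_2|\,\big|\,u_1,u_3\big).
$$
The conditional variance is everywhere positive and independent of $n$. By the gap, the law of $(u_1,u_3)$ converges in total variation. Thus $\sigma>0$, and compactness makes the bounds uniform. ∎

Let $\Gamma_{xy}$ be the product of the $g_w$ along the path from $x$ to a descendant $y$, both ends included. Given the subtree of a child $i$, the variable $1/g_x$ has density $f(u+g_i)$. So for $y$ at distance $n$ from $x$,
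$$
\mathbb E\big[\varphi(g_x)\langle g_x\rangle^{-2s}|\Gamma_{xy}|^{2s}\,\big|\,\text{subtree of }y\big]=(T_s^n\varphi)(g_y)\,\langle1/g_y\rangle^{-2s}. \tag{S4}
$$
Suppose $0\le\varphi\le C$, with $\varphi\ge c$ on the unit ball. Then Eq. (S3) puts $T_s^n\varphi$ between constant multiples of $\Lambda(s)^n$ for $n\ge2$.

Define $h_s(g)=\varphi_s(g)\langle g\rangle^{-2s}$ and $\omega_s=h_s(g_x)|g_x|^{2s}$. The weight $\omega_s$ is comparable to $\langle\varepsilon_x-\sum_ig_i\rangle^{-2s}$, so it is bounded. Equation (S4) gives
$$
\mathbb E[\omega_s\mid\text{subtree of }i]=\Lambda(s)h_s(g_i),\qquad
\mathbb E\big[h_s(g_x)|\Gamma_{xy}|^{2s}\big]=\Lambda(s)^n\,\mathbb E\omega_s. \tag{S5}
$$

### S3. Existence of the transition

We prove Theorem 1. Put $\kappa=K\Lambda(D/2)$, and call a solution *critical* if $\kappa=1$.

Let $\|\cdot\|_n$ be the $\ell^2$ norm on the $n$th generation below $x$. Equation (S5) gives $\mathbb E[h_{D/2}(g_x)\|\Gamma\|_n^D]\le C\kappa^n$. So if $\kappa<1$, the state of Eq. (2) is normalizable. Its ensemble mean follows from Eq. (S4) with $s=D/2$ and $\varphi(g)=f_K(g)\langle g\rangle^D$. This gives $e^{-1/\xi}=\kappa$.

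*Uniqueness.* Let $\phi$ solve $\mathcal H\phi=0$ away from $o$, and set $w_x=\phi(x)+g_x\phi(p)$. The equation at $x$ reads $w_x=-g_x\sum_iw_i$. Iterating and applying the Cauchy–Schwarz inequality gives
$$
|w_x|\le\sqrt K\big(\|\Gamma\|_n\|\phi\|_{n+1}+\|\Gamma\|_{n+1}\|\phi\|_n\big).
$$
This has two consequences.

(i) If $\kappa\le1$, Fatou's lemma gives $\liminf(\|\Gamma\|_n+\|\Gamma\|_{n+1})<\infty$ almost surely. So every $\phi\in\ell^2$ has $w=0$ and is a multiple of $\psi$.

(ii) Two solutions with the same $W$ and $\kappa\kappa'<1$ coincide. To see this, realize them with the same potentials and build $\phi$ from $g'$. The right side tends to zero in probability, so $g_x=g'_x$.

*Strong disorder.* Integrating the potentials along a path, from the top down, gives
$$
\Lambda(D/2)\le\Lambda(1/4)\le\sup_w\mathbb E|\varepsilon-w|^{-1/2}\le CW^{-1/2},
$$
with an absolute constant. Choose $W_2$ so that every solution with $W\ge W_2$ has $\kappa<1$.

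*Weak disorder.* We show that $\kappa\ge1$ at $W_1=1/(K+1)$. As in Ref. [19], the argument exploits fluctuations between independent branches.

Suppose $\kappa<1$. Then $X_x=\sum_y|\Gamma_{xy}|^2$ is finite. Set
$$
z_x=\Big(1+\sum_iX_i\Big)^{-1},\qquad r_x=1/X_x=\Big|\varepsilon_x-\sum_ig_i\Big|^2z_x,\qquad \zeta=\mathbb E\min(z_1,z_2)>0 .
$$
Since $|g_i|^2=X_iz_i$ and $|\varepsilon_x|\le1$, the Cauchy–Schwarz inequality gives $r_x\le2z_x+2\sum_iz_i$. Also $z_x\le\min(r_1,r_2)$. The minimum of two sums is at most the sum of the pairwise minima, so
$$
\mathbb Ez\le2(K+1)^2\zeta .
$$
By (ii), the law of each subtree is invariant under $(\varepsilon,g)\to(-\varepsilon,-g)$. The cross terms in $\mathbb Er$ therefore vanish, and
$$
\mathbb Er\le\tfrac16W_1^2\,\mathbb Ez+\mathbb E\max_iz_i\le\big(\tfrac16W_1^2+K\big)\mathbb Ez-\zeta .
$$
The inequality between arithmetic and harmonic means gives $z_x\le K^{-2}\sum_ir_i$, so $K\,\mathbb Ez\le\mathbb Er$. Combining these bounds, $\zeta\le\frac16W_1^2\,\mathbb Ez\le\zeta/3$, a contradiction.

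*The critical point.* Browder's theorem and the continuity of $\kappa$ now provide a critical solution. Let $W_c$ be the largest $W$ at which one exists.

For $W\in(W_c,W_2)$, the connected set of solutions over $[W,W_2]$ contains no critical one. So $\kappa<1$ throughout that set. By (ii), each $W>W_c$ has exactly one solution with $\kappa\le1$, and by (i) it gives the only normalizable state. Compactness and (ii) show that this solution is continuous in $W$.

As $W\downarrow W_c$, every limit point has $\kappa\le1$. A limit point with $\kappa<1$ would equal the critical solution by (ii), which is impossible. Hence $\kappa\to1$. ∎

### S4. Moment identity

The identity below is a weighted version of one used in implicit renewal theory [20].

Let $q\ge1$. Let the $b_x$ be independent and identically distributed in a fixed compact subset of $(0,\infty)$, and independent of the field. Summing over $y=x$ and all its descendants, define
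$$
X_x=\sum_y\prod_{w\in[x,y]}b_w|g_w|^{2q}=b_x|g_x|^{2q}(1+\Sigma),\qquad\Sigma=\sum_iX_i .
$$
Put $a=s/q$, $m(s)=K\Lambda(s)\,\mathbb Eb^a$, and
$$
\Delta_a=\sum_iX_i^a-\Sigma^a,\qquad R_a=(1+\Sigma)^a-\Sigma^a .
$$
For $0<a<1$ we have $0\le R_a\le1$, $\Delta_a\le\sum_{i<j}\min(X_i,X_j)^a$, and
$$
(1-a)\min(X_1,X_2)^a\le\Delta_a\le\frac{2(1-a)}a\sum_{i\ne j}(X_iX_j)^{a/2}. \tag{S6}
$$
The lower bound holds because $\Delta_a$ increases in each argument and $2-2^a\ge1-a$. For the upper bound, use $\Delta_a\le(1-a)\sum_iX_i^a\ln(\Sigma/X_i)$ and $\ln(1+t)\le(2/a)t^{a/2}$.

Assume $m(s_1)<1$ for some $s_1\le D/2$. Subadditivity and Eq. (S5) show that $\mathbb E[h_sX^a]$ is finite at $s=s_1$. By Jensen's inequality it is finite for all $s\le s_1$. Now insert $(1+\Sigma)^a=\sum_iX_i^a-\Delta_a+R_a$ into the recursion and use Eq. (S5). This gives
$$
\big(m(s)-1\big)\,\mathbb E[h_sX^a]=\mathbb Eb^a\;\mathbb E\big[\omega_s(\Delta_a-R_a)\big]. \tag{S7}
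$$
Since $m(0)=K$, there is a root $\bar s\in[c,s_1)$ of $m=1$. Write $\bar a=\bar s/q$. At this root,
$$
(1-\bar a)\,\mathbb E\big[\omega_{\bar s}\min(X_1,X_2)^{\bar a}\big]\le\mathbb E[\omega_{\bar s}\Delta_{\bar a}]=\mathbb E[\omega_{\bar s}R_{\bar a}]\le C. \tag{S8}
$$

**Lemma 3.** The variables $(1-\bar a)X^{\bar a}$ are uniformly tight.

*Proof.* If all $|g_i|\le L$, then $\omega_{\bar s}\ge c_L$. The children are independent, so for large $L$ Eq. (S8) gives
$$
\Pr\big((1-\bar a)X^{\bar a}>t,\ |g|\le L\big)^2\le C_L/t .
$$
Moreover, $\Pr(|g|>L)\le CL^{-D}$. ∎

Taking $b=1$ and $q>1$, we have $\bar a\le1/q$. Hence, uniformly for $W>W_c$,
$$
\sum_y|\psi(y)|^{2q}\asymp1. \tag{S9}
$$

### S5. Critical scaling

We prove Theorems 2 and 3. Take $q=1$ and $b=e^{-\delta}$ with $\delta\ge0$, so that
$$
S(\delta)=\sum_ye^{-\delta|y|}|\psi(y)|^2=1+\sum_{|y|=1}X_y .
$$
Consider any sequence of solutions with $\kappa\le1$, and of values of $\delta$, along which
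$$
0<\tau=D\delta/2-\ln\kappa\to0 .
$$
Since $m(D/2)=e^{-\tau}$, Eq. (S1) gives
$$
D/2-\bar s=\sigma^{-1}\sqrt{2\tau}\,(1+o(1)). \tag{S10}
$$
Put $\lambda=1-\bar s$. We pass to subsequences freely, so that the solutions converge to a critical one.

*Step 1: moments.* Fix $0<s<D/2$. For small $\tau$ we have $s<\bar s$ and $m(s)\ge1+c_s$. The weight $\omega_s$ is comparable to $\omega_{\bar s}^{s/\bar s}$. Equations (S7) and (S8), with Jensen's inequality, give
$$
\mathbb E[h_sX^s]\le C_s\,\mathbb E\big[\omega_s\min(X_1,X_2)^s\big]\le C_s\lambda^{-s/\bar s}\le C_s'\lambda^{-s}.
$$
Since $2s<D$, Lemma 1 and Eq. (S2) give $\mathbb E[|g_x|^{2s}\mid\text{subtree of }i]\le C_sh_s(g_i)$. Using $X_x^s\le|g_x|^{2s}(1+\sum_iX_i^s)$, we obtain
$$
\mathbb E(\lambda X)^s\le C_s. \tag{S11}
$$
By Eq. (S6), $\Delta_{\bar s}\le C\sum_{i\ne j}(\lambda^2X_iX_j)^{\bar s/2}$. Equation (S11) with $s=3D/8$ bounds its moment of order $3/2$. So $\Delta_{\bar s}$ is uniformly integrable, and we may take limits in the equality in Eq. (S8).

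*Step 2: the limit for $D=2$.* Here $\lambda\to0$. Let $(g,\lambda X)$ converge in law to $(g,Y)$. The limit obeys Eq. (2) together with $Y_x=|g_x|^2\sum_iY_i$.

We have $R_{\bar s}\to1$ in probability, because $\bar s(1+\Sigma)^{-\lambda}\le R_{\bar s}\le1$. By homogeneity, $\Delta_{\bar s}(X)=\lambda^\lambda\lambda^{-1}\Delta_{1-\lambda}(\lambda X)$. This converges, jointly with $\omega_{\bar s}$, to
$$
\mathcal E(Y)=\sum_iY_i\ln\frac{\sum_jY_j}{Y_i}.
$$
Equation (S8) therefore becomes
$$
\mathbb E[\omega_1\mathcal E(Y)]=\mathbb E\omega_1>0. \tag{S12}
$$
So $Y$ is not identically zero. Since $\Pr(Y=0)=\Pr(Y=0)^K$, we get $Y>0$ almost surely. This holds for every subsequential limit, and hence
$$
S(\delta)\asymp\tau^{-1/2}. \tag{S13}
$$
Setting $\delta=0$ and using Eq. (S9) gives the exponents in Theorem 2(a).

*Step 3: ratios for $D=2$.* Take two dampings $\delta,\delta'$ on the same field, with joint limit $(g,Y,Y')$. Fix $t>0$ and put $V=\min(Y',tY)$. Then
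$$
V_x=|g_x|^2\Big(J+\sum_iV_i\Big),\qquad J=\min\Big(\sum_iY_i',\,t\sum_iY_i\Big)-\sum_iV_i\ge0 .
$$
By Eq. (S11), $V$ has finite moments of every order $s<1$. The derivation of Eq. (S7) thus applies to $V$, with the source $1$ replaced by $J$ and with $m(s)=K\Lambda(s)\ge1$. It gives
$$
\mathbb E\Big[\omega_s\Big(\big(J+\textstyle\sum_iV_i\big)^s-\big(\sum_iV_i\big)^s\Big)\Big]\le\mathbb E[\omega_s\Delta_s(V)]\le C(1-s)
$$
for $\frac12\le s<1$. Let $s\uparrow1$. Fatou's lemma gives $J=0$ almost surely.

Hence $Y_1'/Y_1<t<Y_2'/Y_2$ has probability zero for every $t$. The two ratios are independent copies of $Y'/Y$, so this ratio is constant. The function $\mathcal E$ is homogeneous of degree one, and both limits satisfy Eq. (S12). The constant is therefore one. With Eq. (S10),
$$
\frac{\sqrt{\tau'}\,S(\delta')}{\sqrt\tau\,S(\delta)}\to1\quad\text{in probability}.
$$

For $W\downarrow W_c$, this says $S(t/\xi)/S(0)\to(1+t)^{-1/2}$. The limit is the Laplace transform of the density $e^{-r}/\sqrt{\pi r}$. Every subsequence has a further subsequence that converges almost surely for all rational $t>0$. The continuity theorem for Laplace transforms then proves Theorem 3 for $D=2$.

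At $W_c$, it says $S(t/n)/S(1/n)\to t^{-1/2}$. The same argument gives
$$
S(1/n)^{-1}\sum_{|y|\le n}|\psi(y)|^2\to2/\sqrt\pi .
$$
With Eq. (S13), this is the $\sqrt n$ law. In particular $\psi\notin\ell^2$, and consequence (i) of Sec. S3 excludes any other normalizable state.

*Step 4: $D=1$.* Here $\bar s\le1/2$, so Lemma 3 makes $S(\delta)$ uniformly tight. Since $S\ge1$ and $S^{-q}\le P_q\le1$, we get $S\asymp1$ and $P_q\asymp1$. Letting $\delta\downarrow0$ at $W_c$ gives $S<\infty$. This proves Theorem 2(b).

Now let $W\downarrow W_c$ and $\delta\to0$. Let $X'\le X$ be joint limits of the damped and undamped variables. By Step 1, both satisfy $\mathbb E[\omega_{1/2}(\Delta_{1/2}-R_{1/2})]=0$. The function $\Delta_{1/2}-R_{1/2}$ is strictly increasing in each argument, so $X'=X$. Thus $S(\delta)/S(0)\to1$. Choosing $\delta=1/n$ proves Theorem 3 for $D=1$. ∎

### S6. Biorthogonal norm

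For Theorem 4 it suffices to show $|\sum_y\psi(y)^2|\asymp1$. Put
$$
U_x=\sum_y\Gamma_{xy}^2=g_x^2\Big(1+\sum_iU_i\Big),
$$
so that $\sum_y\psi(y)^2=1+\sum_{|y|=1}U_y$.

Take $\delta=0$ and $s=\bar s$, which exceeds $1/2$ near $W_c$. Since $|U|\le X$, the moment $\mathbb E[h_s|U|^s]$ is finite. By Eq. (S5), it equals both $\mathbb E[\omega_s|1+\sum_iU_i|^s]$ and $\mathbb E[\omega_s\sum_i|U_i|^s]$. Subadditivity then gives
$$
\mathbb E\big[\omega_s\big(|U_1|^s+|U_2|^s-|U_1+U_2|^s\big)\big]\le\mathbb E\omega_s\le C. \tag{S14}
$$
The bracket is nonnegative. If $U_1$ and $U_2$ make an angle of at least $\alpha$, it is at least $c_\alpha\min(|U_1|,|U_2|)^s$.

Let $p_t$ be the probability of the event $\{|1+\sum_iU_i|>t,\ |\sum_ig_i|\le L\}$. Suppose this event occurs at both children $1$ and $2$, and condition on everything below them. Then $1/g_1$ and $1/g_2$ are independent, and uniform on squares of side $W$ inside the disk of radius $L+W_2$. In particular $|U_1|,|U_2|\ge t/(L+W_2)^2$.

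There are $\alpha>0$ and $L'$, depending only on $L$, such that with conditional probability at least $1/2$ the angle is at least $\alpha$ and $|g_1|,|g_2|\le L'$. Requiring $|g_i|\le L'$ for the other children as well bounds $\omega_s$ from below. Equation (S14) now gives $t^sp_t^2\le C_L$. Hence $U$ is tight.

Every limit law of $(g,U)$ obeys the same recursion. Given the second generation below $o$, the $U_y$ with $|y|=1$ are independent. Each is either identically zero or has no atoms. Hence $1+\sum_{|y|=1}U_y\ne0$ almost surely in the limit, and its inverse is tight too. ∎

### S7. Random non-reciprocity

We prove Theorem 5. Take $q=1$ and $b_x=e^{2\gamma_x}$, so that $m(s)=K\Lambda(s)\cosh(2s\gamma)$.

Lemma 2 gives the continuity of $\kappa_\gamma$. The bound on $\Lambda(1/4)$ gives $\kappa_\gamma<1$ for large $W$. A critical solution has $m>1$ on all of $[0,1]$, so $\kappa_\gamma>1$ near $W_c$.

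By the duality, $(\ln m)'(1)=2\gamma\tanh2\gamma>0$. Also $(\ln m)''$ is bounded near $1$, and $m$ decreases near $0$. So the minimizer $s_*$ lies in $(0,1-c_\gamma]$.

If $\kappa_\gamma\le1$, multiply $b$ by $e^{-\delta}$ with $\delta>0$. The resulting root satisfies $\bar s<s_*\le1-c_\gamma$. By Lemma 3, $X$ is tight uniformly in $\delta$ and $W$. Letting $\delta\downarrow0$ gives $S\asymp1$, and hence $P_q\asymp1$.

Suppose instead $\kappa_\gamma>1$. Write $\psi_\gamma$ for the right state and let $A=\{1\le|g|\le2\}$. For $g_x\in A$, call a descendant $y$ at distance $n$ a *successor* of $x$ if $g_y\in A$ and $|\psi_\gamma(y)|\ge|\psi_\gamma(x)|$.

Given $g_x$, the variable $g_i$ has law $f(1/g_x+g)\,\mu(dg)/f_K(1/g_x)$. So Eq. (S4) puts
$$
\mathbb E\Big[\sum_{y:\,|y|=|x|+n}\mathbf 1_A(g_y)\,|\psi_\gamma(y)/\psi_\gamma(x)|^{2s}\,\Big|\,g_x\Big]
$$
between constant multiples of $m(s)^n$, uniformly in $g_x\in A$.

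The function $\ln m$ is smooth and strictly convex on $(0,1)$. The Gärtner–Ellis lower bound [21] applies at each $s\in(s_*,1)$. It shows that the mean number of successors grows at an exponential rate of at least $\ln m(s)-s(\ln m)'(s)$. As $s\downarrow s_*$, this rate tends to $\ln\kappa_\gamma>0$.

Fix $n$ so that the mean is at least two for all $g_x\in A$. Given the $g$'s down to one generation, the subtrees below it are independent. The successors thus form a branching process with bounded offspring numbers and conditional means at least two. Such a process survives with positive probability, so $\Pr(X=\infty)>0$. Since $\Pr(X<\infty)=\Pr(X<\infty)^K$, we have $X=\infty$ almost surely. ∎

### S8. Eigenstate ensemble

Cut the tree at depth $n$ and give the leaves the potentials $1/g_y$. At $E=0$, this boundary condition reproduces the infinite tree exactly.

Fix all potentials except $\varepsilon_o$. Let $\psi_E$ be the state at energy $E$, and put $\Phi(E)=E-\sum_{|y|=1}\psi_E(y)$. The Schur complement formula gives
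$$
(\mathcal H-E)^{-1}(o,o)=\frac1{\varepsilon_o-\Phi(E)},\qquad\Phi'(E)=\sum_y\psi_E(y)^2 .
$$
So the eigenvalues seen from $o$ solve $\Phi(E_k)=\varepsilon_o$, with $\Pi_k(o,o)=1/\Phi'(E_k)$. The Jacobian of $\Phi$ is $|\Phi'|^D$.

Change variables from $\varepsilon_o$ to $E_k$. For a bounded continuous function $F$, and balls $B_r$ about $E=0$, dominated convergence gives
$$
\lim_{r\to0}\frac1{|B_r|}\,\mathbb E\sum_{E_k\in B_r}|\Pi_k(o,o)|^DF(\psi_k)=\mathbb E[\rho(\varepsilon^*)F(\psi)] .
$$
After normalization, the right side is the eigenstate ensemble.

To remove the weight, take $F=|\sum_y\psi(y)^2|^D\chi(S)$, with $\chi\ge0$ continuous and compactly supported. This $F$ is bounded because $|\sum_y\psi(y)^2|\le S$, so we may let $n\to\infty$. The result is the unweighted density of eigenstates, counted with $\chi(S)$, where $1/S$ is the fraction of the norm on the root.

By Theorem 2, this density tends to zero as $W\downarrow W_c$ for $D=2$. For $D=1$ it stays bounded below, provided $\chi=1$ on $[1,t]$ with $t$ large enough. ∎
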